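\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Res}{\operatorname{Res}}

\title{Steenrod Generators of Modular Invariant Rings in Generic Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hit problem for a subgroup $G$ of $\GL_n(\F)$ asks for minimal generators of the ring of $G$-invariant polynomials as a module over the Steenrod algebra. When $G$ has even order, it has been understood mainly in a small number of variables. We solve it for every $n$ and every $G$ in generic degrees. The space of generators is the cofixed space of the permutation module on complete flags, modulo explicit relations coming from the reflecting hyperplanes of $G$. Taking $G$ to be the symmetric group gives the generators of $H^*(BO(n);\F)$ in almost all of the degrees in which it has any.
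\end{abstract}

\maketitle

\section{Introduction}

Let $V=\F^n$ with $n\geq 2$, and let $S=\F[x_1,\ldots,x_n]$ be the ring of polynomials on $V$. The mod $2$ Steenrod algebra $\cA$ acts on $S$. The total square $\Sq=\sum_i\Sq^i$ is the ring homomorphism sending each linear form $\ell$ to $\ell+\ell^2$. An element of an $\cA$-module $M$ is \textit{hit} if it lies in $\cA^+M$, and a homogeneous basis of $QM=M/\cA^+M$ lifts to a minimal generating set of $M$. The action of $\cA$ commutes with every subgroup $G$ of $\GL(V)$, and the \textit{hit problem} for $G$ asks for $Q(S^G)$. For the symmetric group $\fS_n$ we have $S^G=H^*(BO(n);\F)$, and this is called the \textit{symmetric hit problem}.

Write $\alpha(m)$ for the number of ones in the binary expansion of $m$. Wood \cite{Wood} proved that $QS_d=0$ unless $\alpha(d+n)\leq n$. Almost all degrees satisfying this inequality have the form
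\begin{equation}\label{eq: degree}
d=\sum_{i=1}^n(2^{k_i}-1),\qquad k_1>\cdots>k_n\geq0,
\end{equation}
with $k_i-k_{i+1}\geq n$ for all $i<n$. We call such a degree \textit{generic}. By work of Crabb and Hubbuck \cite{CH} and Nam \cite{Nam}, in a generic degree $QS_d$ is the permutation module $\F[\Fl]$ on the set $\Fl$ of complete flags in $V$.

If $|G|$ is odd, then $Q(S^G)=(QS)^G$. If $|G|$ is even, this fails and much less is known. Janfada and Wood \cite{JW1,JW2} extended Wood's theorem to $\fS_n$ and solved the symmetric hit problem for $n\leq3$. Singer \cite{Singer} and Pengelley and Williams \cite{PW} constructed operations that produce new generators from known ones. Recently, Ph\'uc and Danchev \cite{PD} treated $\fS_4$ in the degrees $5\cdot2^t-4$ and $7\cdot 2^t-4$. For $G=\GL(V)$ and $n\leq4$, the problem was solved by Hung and Peterson \cite{HP}.

In this paper we determine $Q(S^G)$ in generic degrees for all $n$ and all $G$. The answer is stated in terms of the following subsets of $\Fl$.

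\begin{definition}
Let $H\subset V$ be a hyperplane and let $F=(V_1\subset\cdots\subset V_n)$ be a complete flag. Write $F\cap H$ for the induced complete flag of $H$, and $j(F,H)$ for the least $j$ with $V_j\not\subset H$. An \textit{$H$-cell} is the set of all $F$ with given values of $F\cap H$ and $j(F,H)$. We call $H$ a \textit{mirror} of $G$ if some nonidentity element of $G$ fixes $H$ pointwise.
\end{definition}

Recall that the \textit{cofixed space} $U_G$ of a representation $U$ is its largest quotient with trivial action, and that the \textit{transfer} is $\Tr^G=\sum_{g\in G}g$.

\begin{thm}[Main Theorem]\label{thm: main}
There is an integer $N$, depending only on $n$, with the following property. Let $G$ be any subgroup of $\GL(V)$ and let $d$ be generic with $k_n\geq N$. Then the transfer induces an isomorphism
$$
\F[\Fl]_G\Big/\Big\langle\, \sum_{F\in C}[F]\;:\;C\text{ is an $H$-cell for a mirror $H$ of $G$}\Big\rangle\;\cong\;Q(S^G)_d .
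$$
If $G$ permutes the variables, then this holds in every generic degree.
\end{thm}

The generators are the transfers of explicit products of linear forms, given in the proof of Theorem \ref{thm: flags}. Up to $x$, the theorem covers asymptotically $(\log_2x)^n/n!$ degrees, and only $O((\log x)^{n-1})$ other degrees contain a generator (Corollary \ref{cor: density}). We do not solve the problem in those other degrees. For small symmetric groups, the theorem gives the following numbers.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
$n$ & $2$ & $3$ & $4$\\ \hline
complete flags & $3$ & $21$ & $315$\\ \hline
$\fS_n$-orbits of flags & $2$ & $6$ & $28$\\ \hline
generators of $H^*(BO(n);\F)$ in a generic degree & $1$ & $2$ & $9$\\ \hline
\end{tabular}
\end{center}

The theorem also gives a test for whether a given invariant is hit. As an illustration, consider Janfada's conjecture \cite[Conjecture 1]{Jan} that the $\fS_n$-orbit sum of a monomial hit in $S$ is hit in $S^{\fS_n}$. We show that it holds in all generic degrees for $n=4$, and that it fails in a generic degree for $n=5$.

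Our approach comes from Pevzner \cite{Pev}. She studies the cofixed space $S_G$ by choosing coefficients for which the transfer identifies it with an ideal of $S^G$. She controls the height of this ideal through a Sylow subgroup, and then uses the fact that cofixed spaces commute with base change. The functor $Q=\F\otimes_{\cA}-$ also commutes with cofixed spaces, so the transfer gives a map $(QS)_G\to Q(S^G)$. A Sylow argument shows that this map is onto in our degrees. Pevzner makes the transfer injective by lifting to characteristic zero. We instead make it invertible by allowing linear forms as denominators, and the cell relations appear as residues along the mirrors. Steenrod operations on such localizations have a long history; see \cite{AGM}.

\subsection{Organization of paper}
Section \ref{section: background} recalls what we need about the ordinary hit problem. In Section \ref{section: fractions}, we extend the functionals that detect $QS_d$ to fractions and compute their failure to vanish on hit elements. Theorem \ref{thm: main} is proven in Section \ref{section: proof}. The applications are in Section \ref{section: applications}, and Section \ref{section: questions} lists what remains open.

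\section{Background on the hit problem}\label{section: background}

In this section and in subsection \ref{subsection: Laurent} we allow $n=1$.

\subsection{Conjugation and Kameko's map}
Let $\chi$ be the antipode of $\cA$. Let $\mu(m)$ be the least number of integers of the form $2^i-1$ with sum $m$, so that $\mu(m)\leq r$ if and only if $\alpha(m+r)\leq r$. In any $\cA$-algebra, the Cartan formula gives
\begin{equation}\label{eq: chi}
u\cdot\Sq^m(b)=\sum_{i=0}^m\Sq^i\big(\chi(\Sq^{m-i})(u)\cdot b\big).
\end{equation}
Hence $u\cdot\theta(b)\equiv\chi(\theta)(u)\cdot b$ modulo hit elements, for every $\theta\in\cA$. This is the $\chi$-trick of \cite{Wood}. We use it together with the following theorem of Silverman.

\begin{thm}[\cite{Sil}]\label{thm: Silverman}
For $s,m\geq1$, the operation $\chi(\Sq^{2^{s-1}m}\cdots\Sq^{2m}\Sq^m)$ has excess $(2^s-1)\mu(m)$. It therefore kills every element of smaller degree in an unstable module.
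\end{thm}

Let $W$ be an $\F$-vector space with coordinates $y_1,\ldots,y_r$. A rational function $f$ on $W$ is uniquely a sum $\sum y^\epsilon f_\epsilon^2$ over $\epsilon\in\{0,1\}^r$. Set $\kappa_W(f)=f_{(1,\ldots,1)}$. This is the Cartier operator on $f\,dy_1\wedge\cdots\wedge dy_r$, so it does not depend on the coordinates. On polynomials it is Kameko's map, and it commutes with the total square. For linear forms $\ell_1,\ldots,\ell_r$ we have
$$\kappa_W(fg^2)=\kappa_W(f)\,g,\qquad \kappa_W(\ell_1\cdots\ell_r)=\det(\ell_1,\ldots,\ell_r).$$

\begin{thm}[\cite{Kam}, \cite{JW1}, {\cite[Proposition 25.1.9]{WW}}]\label{thm: Kameko}
If $G\leq\fS_n$ and $\mu(2d+n)=n$, then $\kappa_V$ induces an isomorphism $Q(S^G)_{2d+n}\to Q(S^G)_d$. Its inverse is induced by $f\mapsto x_1\cdots x_nf^2$.
\end{thm}

This applies to every $d$ of the form (\ref{eq: degree}). Passing from $d$ to $2d+n$ raises each $k_i$ by one.

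\subsection{Flag functionals}
Fix $d$ as in (\ref{eq: degree}), and put $k_{n+1}=0$ and $s_r=k_r-k_{r+1}$. Coordinates $y_1,\ldots,y_n$ are \textit{adapted} to a flag $F$ if $V_r=\{y_{r+1}=\cdots=y_n=0\}$ for all $r$. Let $\lambda_F(f)$ be the coefficient of $\prod_i y_i^{2^{k_i}-1}$ in $f$. Equivalently, $\lambda_F(f)$ is the constant term of
\begin{equation}\label{eq: steps}
\kappa_{V_1}^{s_1}\circ\mathrm{res}\circ\cdots\circ\mathrm{res}\circ\kappa_{V_{n-1}}^{s_{n-1}}\circ\mathrm{res}\circ\kappa_{V_n}^{s_n}(f),
\end{equation}
where $\mathrm{res}$ restricts to the next subspace of $F$. So $\lambda_F$ depends only on $F$ and vanishes on hit elements. If each $h_r\in S$ is homogeneous of degree $r(2^{s_r}-1)$, then (\ref{eq: steps}) gives
\begin{equation}\label{eq: blocks}
\lambda_F\Big(\prod_{r=1}^n h_r^{2^{k_{r+1}}}\Big)=\prod_{r=1}^n\kappa_{V_r}^{s_r}(h_r|_{V_r}).
\end{equation}

\begin{thm}[\cite{CH,Nam}]\label{thm: flags}
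If $d$ is generic, then $f\mapsto\sum_F\lambda_F(f)[F]$ is a $\GL(V)$-equivariant isomorphism $QS_d\to\F[\Fl]$.
\end{thm}

\begin{proof}
For $k_n=0$, Nam proves that $\dim QS_d=\prod_{i=1}^n(2^i-1)=|\Fl|$; see also \cite[Corollary 1.6]{Sum}. Theorem \ref{thm: Kameko} extends this to all $k_n$. It remains to see that the map is onto.

Fix $F$ and put $h_n=(x_1\cdots x_n)^{2^{s_n}-1}$. For $r<n$, choose a basis $v_0,\ldots,v_r$ of $V_{r+1}$ disjoint from $V_r$. Let $p_i$ be a product of $r$ linear forms whose common zeros on $V_{r+1}$ are $0$ and $v_i$, and put $p_i=p_0$ for $i>r$. Set $h_r=\prod_{0\leq i<s_r}p_i^{2^i}$. Since $s_r\geq r+1$, a hyperplane $W$ of $V_{r+1}$ satisfies $\kappa_W^{s_r}(h_r|_W)=1$ if and only if it contains no $v_i$. This happens only for $W=V_r$. By (\ref{eq: blocks}), the polynomial $\prod_rh_r^{2^{k_{r+1}}}$ maps to $[F]$.
\end{proof}

\section{Flag functionals on fractions}\label{section: fractions}

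\subsection{Laurent expansions}\label{subsection: Laurent}
Let $R_c(V)$ be the span of the fractions whose numerator lies in $S$ and whose denominator is a product of at most $c$ nonzero linear forms. It is stable under $\GL(V)$. It is also stable under $\cA$, since $\Sq^i(\ell^{-1})=\ell^{i-1}$.

Given coordinates adapted to $F$, expand fractions by the rule
$$\frac1{y_j+\ell}=\sum_{t\geq0}\frac{\ell^t}{y_j^{t+1}}\qquad\text{for }\ell\in\operatorname{span}(y_{j+1},\ldots,y_n).$$
Every monomial $y^\gamma$ in the expansion of an element of $R_c(V)$ satisfies
\begin{equation}\label{eq: tails}
\gamma_i+\cdots+\gamma_n\geq-c\qquad\text{for all }i.
\end{equation}
Homogeneous series whose tail sums are bounded below can be multiplied. Steenrod squares, Hasse derivatives, $\kappa_V$ and changes of adapted coordinates act on them term by term, compatibly with expansion.

For $J\subseteq\{1,\ldots,n\}$, let $\lambda_F^J(h)$ be the coefficient of $y^\varepsilon$ in the expansion of $h$, where
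$$\varepsilon_i=-1\quad\text{for }i\in J,\qquad \varepsilon_i=2^{k_i}-1\quad\text{for }i\notin J.$$
We write $\lambda_F=\lambda_F^\emptyset$ and $i(J)=\sum_{j\in J}2^{k_j}$. Since $\varepsilon_i\equiv-1\bmod 2^{k_i}$, Lucas's theorem gives
\begin{equation}\label{eq: Lucas}
\binom{\varepsilon_i+t}{t}\equiv0\bmod 2\qquad\text{for }0<t<2^{k_i}.
\end{equation}

\begin{lemma}\label{lem: Laurent}
Suppose that $2^{k_n}>c$ and $h\in R_c(V)$. Then
\begin{enumerate}
\item[(i)] $\lambda_F^J(h)$ does not depend on the adapted coordinates, and
\item[(ii)] $\lambda_F(\Sq^ih)$ equals $\lambda_F^J(h)$ if $i=i(J)$ for some $J$, and equals $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis implies that $c+\sum_{l>i}2^{k_l}<2^{k_i}$ for every $i$.

For (i), it suffices to treat the substitution $y_i\mapsto y_i+y_j$ with $i<j$. A monomial $y^\gamma$ contributes to $y^\varepsilon$ only if, for some $t\geq0$, we have $\gamma_i=\varepsilon_i+t$, $\gamma_j=\varepsilon_j-t$, and $\gamma_l=\varepsilon_l$ for all other $l$. Its contribution is $\binom{\varepsilon_i+t}{t}$. By (\ref{eq: tails}) we have $t\leq c+\sum_{l\geq j}\varepsilon_l<2^{k_i}$. So only $t=0$ contributes, by (\ref{eq: Lucas}).

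For (ii), the coefficient of $\prod_l y_l^{2^{k_l}-1}$ in $\Sq(y^\gamma)$ is $\prod_l\binom{\gamma_l}{t_l}$, where $t_l=2^{k_l}-1-\gamma_l$. Suppose that it is odd. Then $\gamma_l<2^{k_l}$ for all $l$, and so (\ref{eq: tails}) gives $\gamma_l>-2^{k_l}$. The last $k_l$ binary digits of $t_l$ are complementary to those of the $2$-adic integer $\gamma_l$, so Lucas's theorem forces $2^{k_l}\mid t_l$. Thus $\gamma_l\in\{-1,2^{k_l}-1\}$, and for both values the binomial coefficient is odd. Hence $\lambda_F\circ\Sq=\sum_J\lambda_F^J$, and (ii) follows by comparing degrees.
\end{proof}

\subsection{Residues along hyperplanes}
Let $H=\{w=0\}$ be a hyperplane and choose $v\in V\setminus H$. For $h\in R_c(V)$, expand
$$h(x+wv)=\sum_{a\geq-c}h_a(x)w^a\qquad(x\in H),$$
and set $\Res_H(h)=h_{-1}$. Expanding each factor of the denominator shows that $\Res_H(h)\in R_c(H)$.

For $j\in J$ and a complete flag $E$ of $H$, let $\lambda_E^{J,j}$ be the functional on $R_c(H)$ defined as above from the sequence $(k_i)_{i\neq j}$ and the set $J\setminus\{j\}$. Lemma \ref{lem: Laurent}(i) applies to it.

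\begin{lemma}\label{lem: residue}
Suppose that $2^{k_n}>c$, $h\in R_c(V)$ and $j\in J$. Then $\lambda_E^{J,j}(\Res_Hh)$ does not depend on $v$, and
$$\lambda_F^J(h)=\sum_{H:\;j(F,H)=j}\lambda_{F\cap H}^{J,j}(\Res_Hh).$$
\end{lemma}

\begin{proof}
Replacing $v$ by $v+e$ with $e\in H$ changes $h_{-1}$ by $\sum_{0<t<c}D_e^{(t)}h_{-1-t}$, where $D_e^{(t)}$ is the Hasse derivative of order $t$ along $e$. By (\ref{eq: Lucas}), the functional $\lambda_E^{J,j}$ kills Hasse derivatives of order $0<t<2^{k_n}$. This proves the first claim.

Now take coordinates adapted to $F$, and let $v$ be the basis vector dual to $y_j$. Decompose $h$ into partial fractions in $y_j$, over the field generated by the other coordinates. This writes $h$ as a polynomial in $y_j$ plus terms $r_{w,a}/w^a$. Here $w$ runs over the linear forms with $w(v)=1$, and $r_{w,1}$ is the residue of $h$ along $\{w=0\}$.

If $w$ involves some $y_i$ with $i<j$, then the expansion of $w^{-a}$ has no negative powers of $y_j$. The other forms $w$ are exactly those whose hyperplane $H$ satisfies $j(F,H)=j$. For these, the coefficient of $y_j^{-1}$ in $w^{-a}$ is $1$ if $a=1$, and is $0$ otherwise. Moreover, $(y_i)_{i\neq j}$ restricts to coordinates on $H$ adapted to $F\cap H$. Taking the coefficient of $y_j^{-1}$, and then those of the other variables, gives the formula.
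\end{proof}

\subsection{Inverting the transfer}
The next lemma is a standard property of free actions.

\begin{lemma}\label{lem: trace one}
There is a constant $c_0$, depending only on $n$, such that the following hold for all $G\leq\GL(V)$.
\begin{enumerate}
\item[(i)] Some $\xi\in R_{c_0}(V)$ of degree $0$ satisfies $\Tr^G(\xi)=1$.
\item[(ii)] If $H$ is not a mirror of $G$ and $K$ is its setwise stabilizer in $G$, then some $\xi_H\in R_{c_0}(V)$ of degree $0$ has no pole along $H$ and satisfies $\Tr^K(\xi_H)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a finite group acts freely on the geometric points of an affine variety. Over $\overline{\mathbb F}_2$, a function equal to $1$ at one point and to $0$ on the rest of its orbit has transfer $1$ at that point. So the image of the transfer is an ideal with no zeros, and it contains $1$.

The fixed space of an element $g\neq1$ of $G$ is a proper subspace defined over $\F$. Hence $G$ acts freely on the complement of all the $\F$-rational hyperplanes. If $H$ is not a mirror, then each such fixed space lies in a rational hyperplane other than $H$. So $K$ acts freely on the complement of those hyperplanes. Taking components of degree $0$ gives $\xi$ and $\xi_H$. There are finitely many pairs $(G,H)$, so one $c_0$ serves for all.
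\end{proof}

\section{Proof of Main Theorem}\label{section: proof}

By Theorem \ref{thm: flags}, the transfer induces a map $\F[\Fl]_G\to Q(S^G)_d$ for generic $d$. We show in turn that it is onto, that it kills the cell sums, and that it kills nothing more.

\subsection{Using the Sylow $2$-subgroups}

\begin{lemma}\label{lem: sparse}
Let $q=2^a$ and $R=\F[t_1^q,\ldots,t_r^q]\subseteq T=\F[t_1,\ldots,t_r]$. Let $R\to M$ be a finite homomorphism of unstable $\cA$-algebras. Then there is a constant $B$ such that $QM_d=0$ unless $\alpha(d+e)\leq r$ for some integer $e$ with $|e|\leq B$.
\end{lemma}

\begin{proof}
The map $f\mapsto(\kappa^af)^q$ is an $R$-linear surjection $T\to R$. It commutes with $\Sq$ and lowers degrees by $r(q-1)$. So $M$ is a shifted quotient of the $\cA$-module $M\otimes_RT$, and we may assume that $q=1$.

Choose $s$ such that $M$ is generated over $T$ in degrees less than $2^s-1$. Then $M_d$ is spanned by products $ub^{2^s}$ with $b$ a monomial of $T$ and $\deg u<(r+1)(2^s-1)$. Let $m=\deg b$, so that $b^{2^s}=\Sq^{2^{s-1}m}\cdots\Sq^m(b)$. If $\mu(m)>r$, then $ub^{2^s}$ is hit, by the $\chi$-trick and Theorem \ref{thm: Silverman}. Otherwise $\alpha(2^s(m+r))\leq r$, and $d$ is within $(r+1)2^s$ of $2^s(m+r)$.
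\end{proof}

\begin{prop}\label{prop: onto}
There is a constant $B$, depending only on $n$, with the following property. If $\alpha(d+e)\geq n$ for all $|e|\leq B$, then the transfer $QS_d\to Q(S^G)_d$ is onto for every $G$.
\end{prop}

\begin{proof}
Relative transfers commute with $\cA$, and the relative transfer from a Sylow $2$-subgroup is onto. We may therefore assume that $G$ is a $2$-group and use induction on $|G|$. Let $G\neq1$, and let $I\subset S^G$ be the sum of the images of the relative transfers from proper subgroups. By induction, it suffices to prove that $Q(S^G/I)_d=0$.

The quotient $S^G/I$ is supported on $V^G$; compare \cite{Fl}. We make this precise using the norm $\nu(f)=\prod_{g\in G}gf$. The mixed terms of $\nu(f+f')$ are indexed by the nonempty proper subsets of $G$. None of these subsets is fixed by $G$, so the mixed terms add up to an element of $I$. Thus $\nu:S\to S^G/I$ is a ring homomorphism.

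The forms $g\ell-\ell$ lie in its kernel, and they span the linear forms vanishing on $V^G$. So the image of $\nu$ is generated by $\nu(\ell_1),\ldots,\nu(\ell_r)$, where the $\ell_i$ restrict to coordinates on $V^G$ and $r=\dim V^G\leq n-1$. The image contains all $|G|$-th powers, so $S^G/I$ is finite over it. Finally,
$$\Sq\nu(\ell_i)=\nu(\ell_i+\ell_i^2)=\nu(\ell_i)+\nu(\ell_i)^2.$$
Hence Lemma \ref{lem: sparse} applies, with $q=|G|$ and $t_i^q\mapsto\nu(\ell_i)$. Take the largest of the finitely many constants that occur.
\end{proof}

\subsection{The cell relations}

\begin{prop}\label{prop: relations}
Let $d$ be generic with $k_n\geq1$, let $H$ be a mirror of $G$, and let $C$ be an $H$-cell. Then $\sum_{F\in C}[F]$ maps to zero in $Q(S^G)_d$.
\end{prop}

\begin{proof}
Write $H=\{w=0\}$ and $C=\{F:F\cap H=E,\ j(F,H)=j\}$. Choose $v\notin H$, and use it to view $\F[H]$ as a subring of $S$. By Theorem \ref{thm: flags} for $H$, there is a polynomial $g\in\F[H]$ of degree $\sum_{i\neq j}(2^{k_i}-1)$ on which $\lambda^{\{j\},j}_{E'}$ takes the value $1$ for $E'=E$ and $0$ for all other flags $E'$. We first construct homogeneous polynomials $g_i\in\F[H]$ of degree $d+1-i$ with
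\begin{equation}\label{eq: relation}
\sum_{i>0}\Sq^ig_i=0,\qquad g_{2^{k_j}}=g,\qquad g_{2^{k_l}}=0\quad\text{for }l\neq j.
\end{equation}

The polynomial $\Sq^{2^{k_j}}g$ has degree $d+1$. Write each of its monomials as $ub^2=u\Sq^m(b)$, with $u$ squarefree and $m=\deg b$, and expand it by (\ref{eq: chi}). To obtain (\ref{eq: relation}), it suffices to show that the terms with $i=0$ and with $i=2^{k_l}$ vanish. By Theorem \ref{thm: Silverman} with $s=1$, the $i$-th term vanishes if $\alpha(m-i+\deg u)>\deg u$.

Put $D=d+n=\sum_l2^{k_l}$ and $t=n-1-\deg u\geq0$. Then $2(m-i+\deg u)=D-2i-t$. Since $\alpha$ is subadditive,
$$\alpha(m-i+\deg u)\geq\alpha(D-2i)-t.$$
So it is enough that $\alpha(D-2i)\geq n$. This is clear for $i=0$. The value $i=2^{k_1}$ exceeds $m$ and does not occur. For $i=2^{k_l}$ with $l\geq2$, we have $\alpha(D-2i)=n-2+k_{l-1}-k_l\geq n$. This proves (\ref{eq: relation}).

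Now set $h=\sum_{i>0}\Sq^i(g_i/w)$. Its polar part is $w^{-1}\sum_i\Sq^ig_i=0$, so $h\in S_d$. Let $F$ be any flag, and let $l=j(F,H)$. By Lemma \ref{lem: residue}, we have $\lambda_F^J(g_i/w)=0$ for every nonempty $J$ other than $\{l\}$. Lemmas \ref{lem: Laurent} and \ref{lem: residue} therefore give
$$\lambda_F(h)=\lambda^{\{l\},l}_{F\cap H}(g_{2^{k_l}}),$$
which is $1$ exactly when $F\in C$. So $h$ represents $\sum_{F\in C}[F]$.

Let $\tau\neq1$ in $G$ fix $H$ pointwise. Then $\tau$ has order $2$ and fixes $w$, and $w$ divides $f+\tau f$ for every $f\in S$. Hence $\Tr^G(g_i/w)\in S^G$ for all $i$. It follows that $\Tr^G(h)=\sum_{i>0}\Sq^i\Tr^G(g_i/w)$ is hit in $S^G$.
\end{proof}

\subsection{There are no further relations}

Call a function $\phi:\Fl\to\F$ \textit{admissible} if it is $G$-invariant and sums to zero on every $H$-cell, for every mirror $H$. The admissible functions form the dual of the left-hand side in Theorem \ref{thm: main}. Put $\lambda_\phi^J=\sum_F\phi(F)\lambda_F^J$ and $\lambda_\phi=\lambda_\phi^\emptyset$.

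\begin{prop}\label{prop: functional}
Suppose that $2^{k_n}>2c_0$ and that $\phi$ is admissible. Then there is a functional $\Lambda_\phi$ on $S^G_d$ that vanishes on hit elements and satisfies
\begin{equation}\label{eq: Lambda}
\Lambda_\phi(\Tr^Gh)=\lambda_\phi(h)
\end{equation}
for every $h\in R_{c_0}(V)$ of degree $d$ whose transfer is a polynomial.
\end{prop}

\begin{proof}
Define $\Lambda_\phi(f)=\lambda_\phi(f\xi)$, with $\xi$ as in Lemma \ref{lem: trace one}. By Lemma \ref{lem: Laurent}(i), the functional $\lambda_\phi$ is $G$-invariant on $R_{2c_0}(V)$. So for $h\in R_{c_0}(V)$ we have
$$\lambda_\phi(h)=\sum_{g\in G}\lambda_\phi(h\cdot g\xi)=\sum_{g\in G}\lambda_\phi(g^{-1}h\cdot\xi)=\lambda_\phi(\Tr^G(h)\,\xi),$$
which is (\ref{eq: Lambda}).

Let $i>0$, let $f\in S^G$ have degree $d-i$, and put $h=f\xi$. Then $\Sq^ih$ lies in $R_{c_0}(V)$ and has transfer $\Sq^if$. So $\Lambda_\phi(\Sq^if)=\lambda_\phi(\Sq^ih)$. By Lemma \ref{lem: Laurent}(ii), it remains to prove that $\lambda_\phi^J(h)=0$ for all $J\neq\emptyset$.

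Fix $j\in J$. By Lemma \ref{lem: residue}, we have $\lambda_\phi^J=\sum_H\rho_H$ on $R_{2c_0}(V)$, where
$$\rho_H=\sum_{E}\Bigg(\sum_{\substack{F\cap H=E\\ j(F,H)=j}}\phi(F)\Bigg)\,\lambda_E^{J,j}\circ\Res_H .$$
If $H$ is a mirror, then $\rho_H=0$ because $\phi$ is admissible.

Suppose that $H$ is not a mirror, and let $K$ be its stabilizer. Since $\rho_H$ involves no choices, $\rho_{gH}\circ g=\rho_H$ for all $g\in G$. Thus the $G$-orbit of $H$ contributes $\rho_H(h')$, where $h'=\sum g^{-1}h$ and $g$ runs over representatives of $G/K$. We have $\Tr^Kh'=\Tr^Gh=f$. As $\rho_H$ is $K$-invariant, the computation at the start of the proof gives
$$\rho_H(h')=\rho_H(\Tr^K(h')\,\xi_H)=\rho_H(f\xi_H).$$
This is zero, since $f\xi_H$ has no pole along $H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Choose $N\geq1$ with $2^N>\max(2c_0,B+n)$, and let $d$ be generic with $k_n\geq N$. For $|e|\leq B$, the integer $d+e$ differs from $\sum_i2^{k_i}$ by less than $2^{k_n}$. So $\alpha(d+e)\geq n$. By Theorem \ref{thm: flags} and Propositions \ref{prop: onto} and \ref{prop: relations}, the transfer induces a surjection from the left-hand side onto $Q(S^G)_d$. By Proposition \ref{prop: functional}, every functional on the left-hand side factors through this surjection. So it is also injective.

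Now let $G\leq\fS_n$. The map $\kappa_V$ commutes with the transfer, and $\lambda_F\circ\kappa_V$ is the flag functional of $F$ in degree $2d+n$. By Theorem \ref{thm: Kameko}, the statement in degree $2d+n$ implies the statement in degree $d$. This removes the condition on $k_n$.
\end{proof}

\section{Applications}\label{section: applications}

\subsection{Arbitrary groups}

\begin{cor}\label{cor: density}
The number of degrees $d\leq x$ with $Q(S^G)_d\neq0$ that are not covered by Theorem \ref{thm: main} is $O((\log x)^{n-1})$.
\end{cor}

\begin{proof}
There are $O((\log x)^{n-1})$ degrees $d\leq x$ within $B+n$ of an integer with at most $n-1$ binary ones. In any other degree with $Q(S^G)_d\neq0$, Proposition \ref{prop: onto} and Wood's theorem give $\alpha(d+n)=n$. Such a degree has the form (\ref{eq: degree}). It is covered unless $k_n<N$ or $k_i-k_{i+1}<n$ for some $i$, and this again leaves $O((\log x)^{n-1})$ degrees.
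\end{proof}

\begin{cor}
Let $d$ be a degree covered by Theorem \ref{thm: main}.
\begin{enumerate}
\item[(i)] If $G$ has no mirror, then $\dim Q(S^G)_d$ is the number of $G$-orbits on $\Fl$.
\item[(ii)] For any $G$, the rank of the map $Q(S^G)_d\to QS_d$ induced by inclusion is the number of free $G$-orbits on $\Fl$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is immediate. For (ii), the image is spanned by the elements $\sum_{g\in G}[gF]$. The stabilizer of $F$ is a $2$-group, so this element is nonzero exactly when the orbit of $F$ is free.
\end{proof}

\subsection{The cohomology of $BO(n)$}\label{subsection: BO}
From now on, $G=\fS_n$. Let $\tau$ swap $x_1$ and $x_2$, and rename the other variables $z_1,z_2,\ldots$. Put $w=x_1+x_2$ and $H=\{w=0\}$, and let $a=(1,1,0,\ldots,0)$.

Every mirror is a translate of $H$. An $H$-cell with $j(F,H)=j$ has $2^{n-j}$ elements. The transposition $\tau$ fixes all of them if $a\in V_{j-1}$, and acts freely on them otherwise. So an invariant function is admissible if and only if it sums to zero on each $\tau$-fixed $H$-cell.

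For $n=2$ there are two orbits and one such cell, which is a single flag. For $n=3$ there are six orbits. The five $\tau$-fixed flags lie in distinct orbits and form four cells. This gives the entries $1$ and $2$ of the table in the introduction.

\begin{cor}\label{cor: BO4}
In every generic degree, $H^*(BO(4);\F)$ has exactly nine $\cA$-generators.
\end{cor}

\begin{proof}
Let $\tau'$ swap $z_1$ and $z_2$. Let $e_3,e_4$ be the last two standard basis vectors, and put $b=e_3+e_4$. There are $51$ flags fixed by $\tau$. We list their cells, together with the conditions on an admissible $\phi$.
\begin{enumerate}
\item[(a)] There are $21$ singletons, with $V_3=H$. So $\phi$ vanishes on every flag whose hyperplane is a mirror.
\item[(b)] There are three cells of size $2$ with $V_2=\langle a,b\rangle$. One flag in each has $V_3=\{z_1=z_2\}$, so $\phi$ vanishes on both.
\item[(c)] There are three cells of size $2$ with $V_2=\langle a,e_3\rangle$, together with their images under $\tau'$. Up to $\tau'$, these give six flags and three conditions.
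\item[(d)] There are three cells of size $4$ with $V_1=\langle a\rangle$ and $V_3\cap H=\langle a,e\rangle$, for $e\in\{e_3,e_4,b\}$. The first two are swapped by $\tau'$, and give four flags and one condition. In the third, two flags have $V_3=\{z_1=z_2\}$ and the other two are swapped by $\tau'$. This gives one flag and no condition.
\end{enumerate}
Flag stabilizers are $2$-groups, so $\tau'$ is the only other transposition that can fix a $\tau$-fixed flag. It fixes $5+6+2=13$ flags in the list, and none of the eleven flags counted in (c) and (d). An element of $\fS_4$ carrying one of these eleven to a $\tau$-fixed flag must therefore centralize $\tau$. So they lie in distinct orbits, and they contribute $11-4=7$ dimensions.

The number of flags fixed by no transposition is $315-6\cdot51+3\cdot13=48$. We claim that these have trivial stabilizer. Otherwise one of them is fixed by $\tau\tau'$, up to conjugacy. If $V_1$ is spanned by $a$ or $b$, then $\tau$ or $\tau'$ fixes the flag. If $V_1=\langle a+b\rangle$, then $V_2$ contains a vector of weight two, and the corresponding transposition fixes the flag. So the claim holds, and the $48$ flags contribute two more dimensions.
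\end{proof}

\subsection{Orbit sums of hit monomials}
Write $\sigma(m)$ for the $\fS_n$-orbit sum of a monomial $m$. If the exponents of $m$ are distinct, then $\sigma(m)=\Tr^G(m)$ and Janfada's conjecture holds for $m$, as he showed in \cite{Jan}. For repeated exponents we have the following test.

\begin{lemma}\label{lem: test}
Let $m$ be a monomial of generic degree that is hit in $S$. Suppose that its stabilizer contains $\langle\tau\rangle$ with odd index. Then $\sigma(m)$ is hit in $S^{\fS_n}$ if and only if
$$\sum_{\tau F=F}\phi(F)\,\lambda_F(x_1m/w)=0\qquad\text{for every admissible }\phi.$$
\end{lemma}

\begin{proof}
Let $W\not\subset H$ be a subspace of dimension $r\geq2$. Since $(x_1/w)x_1x_2=(x_1/w)^2wx_2$, we have
\begin{equation}\label{eq: pass}
\kappa_W\Big(\frac{x_1}{w}\,x_1x_2\ell_3\cdots\ell_r\Big)=\frac{x_1}{w}\,\det\nolimits_W(x_1,x_2,\ell_3,\ldots,\ell_r).
\end{equation}
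Taking $W=V$, we see that $\lambda_F(x_1m/w)$ is unchanged when $m$ is replaced by $m^2$ times the product of all the variables and each $k_i$ is raised by one. By Theorem \ref{thm: Kameko}, we may therefore assume that $k_n\geq N$. We may also take $c_0\geq1$.

We have $\Tr^G(x_1m/w)=\sigma(m)$, so (\ref{eq: Lambda}) gives $\Lambda_\phi(\sigma(m))=\lambda_\phi(x_1m/w)$. A pair of distinct flags $F$ and $\tau F$ contributes $\phi(F)\lambda_F(m)=0$ to this sum. The functionals $\Lambda_\phi$ span the dual of $Q(S^G)_d$, and the lemma follows.
\end{proof}

\begin{thm}
For $n=4$, Janfada's conjecture holds in every generic degree. For $n=5$, the monomial
$$m=(x_1x_2)^{49151}z_1^{34785}z_2^{30}z_3^{949279}$$
has generic degree and is hit in $S$, but $\sigma(m)$ is not hit in $S^{\fS_5}$.
\end{thm}

\begin{proof}[Proof for $n=4$]
By Theorem \ref{thm: Kameko} we may assume that $k_4=0$, so that $d$ is odd. After permuting the variables, a hit monomial with a repeated exponent is $m=(x_1x_2)^pg(z_1,z_2)$, and Lemma \ref{lem: test} applies to it. It suffices to show that $\lambda_F(x_1m/w)$ is constant on each cell of type (c) or (d) in the proof of Corollary \ref{cor: BO4}.

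We use the following fact, in which $x_2=x_1+w$ and $q$ is a power of $2$.
\begin{itemize}
\item[($*$)] Let $t\geq1$ and $u\equiv-1\bmod 2q$. If $x_1^uw^{q-1}$ occurs in $x_1(x_1x_2)^pw^{t-1}$, then it occurs in $(x_1x_2)^px_1^t$.
\end{itemize}
Indeed, the first coefficient is $\binom{p}{q-t}$, and comparing degrees gives $2p+2\equiv q-t\bmod 2q$. If $q-t>0$, then the residue of $p$ modulo $q$ is less than $q-t$, and the coefficient is even. So $t=q$ and $p\equiv-1\bmod q$. Then the second coefficient $\binom p{q-1}$ is odd.

In type (c), we may assume that the two flags have $V_3=\{z_2=0\}$ and $V_3=\{z_2=w\}$. Take $y_3=w$ and $y_1,y_2\in\operatorname{span}(x_1,z_1)$, and let $t$ be the exponent of $z_2$ in $m$. If $t=0$, the two values agree. If $t>0$, the first value is $0$. If the second were $1$, then ($*$) with $q=2^{k_3}$ would give $\lambda_{F'}(m)=1$ for the flag $F'$ with adapted coordinates $y_1,y_2,w,z_2+x_1$. This is impossible, since $m$ is hit.

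In type (d), the space $V_3$ has adapted coordinates $x_1,w,y_3$, and $z_i=\beta_iw+\eta_iy_3$ on $V_3$. Here $\eta$ is fixed by the cell and $\beta$ runs over $\F^2$. The coefficient of $y_3^{2^{k_3}-1}$ in $g|_{V_3}$ is $\gamma(\beta)w^t$, where $\gamma(\beta)\in\F$ and $t=\deg g-2^{k_3}+1$. If $t\leq0$, then $\gamma$ is constant. If $t>0$ and $\lambda_F(x_1m/w)=1$, then ($*$) with $q=2^{k_2}$ gives $\lambda_{F'}(m)=1$ for the flag $F'$ defined in the same way by $z_i=\beta_ix_1+\eta_iy_3$. This is again impossible.
\end{proof}

\begin{proof}[Proof for $n=5$]
Put $q=32$ and $(k_1,\ldots,k_5)=(20,15,10,5,0)$. Then $m=h_4h_3^qh_2^{q^2}h_1^{q^3}$, where
\begin{align*}
h_4&=(x_1x_2z_3)^{q-1}z_1z_2^{q-2}, & h_3&=(x_1x_2z_1)^{q-1},\\
h_2&=z_3^{q-1}(x_1x_2)^{q/2-1}z_1, & h_1&=x_1x_2z_1z_3^{q-4}.
\end{align*}
Suppose that $\lambda_F(m)=1$ for some flag $F$, and apply (\ref{eq: blocks}). The factor $h_1$ shows that $x_1,x_2,z_1,z_3$ all equal $1$ on the nonzero vector $v_1\in V_1$. Let $v_2$ be the nonzero vector of $V_2$ with $z_3(v_2)=0$. The factor $h_2$ shows that $x_1,x_2,z_1$ equal $1$ on $v_2$. So these three forms vanish on $v_1+v_2\neq0$. But the factor $h_3$ shows that they are independent on $V_3$. Hence every $\lambda_F(m)$ is zero, and $m$ is hit by Theorem \ref{thm: flags}.

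For $\{i,j,l\}=\{1,2,3\}$, let $F_{ij}$ be the flag
$$V_1=\langle(1,1,1,1,1)\rangle,\quad V_2=V_1+\langle a\rangle,\quad V_3=\{z_i+z_j=w,\ z_j=z_l\},\quad V_4=\{z_i+z_j=w\}.$$
Its stabilizer is $\langle\tau\rangle$. Indeed, $V_2$ determines the set $\{x_1,x_2\}$, then $V_4$ determines $z_l$, and then $V_3$ determines $z_i$. So these six flags are all the $\tau$-fixed flags in their common orbit. Since $F_{ij}$ and $F_{ji}$ lie in the same $H$-cell, the indicator function $\phi$ of this orbit is admissible.

We compute $\lambda_{F_{ij}}(x_1m/w)$ by (\ref{eq: steps}), where $\mathrm{res}$ now means taking the coefficient of $y_r^0$. By (\ref{eq: pass}), the step on $V_4$ replaces $h_4$ by the scalar
$$\det\nolimits_{V_4}(x_1,x_2,z_3,z_1)\cdot\det\nolimits_{V_4}(x_1,x_2,z_3,z_2)$$
and leaves the factor $x_1/w$ in place. This scalar is $1$ exactly when $\{i,j\}=\{1,2\}$. In the same way, the step on $V_3$ replaces $h_3$ by $1$. What remains is $(x_1/w)h_2h_1^q$ on $V_3$, and we must take its coefficient of $w^0$ in the adapted coordinates $z_3,\ x_1+z_3,\ w$.

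We have $z_1=z_3+w$ for $F_{12}$, and $z_1=z_3$ for $F_{21}$. So the two versions of $h_1^q$ agree modulo $w^q$, while the two versions of $h_2$ differ by $wz_3^{q-1}(x_1x_2)^{q/2-1}$. The two coefficients of $w^0$ therefore add up to $(x_1z_3)^{q-1}h_1^q$ on $V_2$. The last two steps send this to $h_1(1,1,1,1,1)=1$. By Lemma \ref{lem: test}, $\sigma(m)$ is not hit.
\end{proof}

\section{Questions for the Remaining Degrees}\label{section: questions}

Proposition \ref{prop: functional} makes no assumption on the differences $k_i-k_{i+1}$, and neither does our use of Proposition \ref{prop: onto}. The main obstacle to allowing small differences is that the flag functionals then need not detect all of $QS_d$.

\begin{question}
For $d$ of the form (\ref{eq: degree}) with $k_n$ large, is the kernel of the surjection $(QS_d)_G\to Q(S^G)_d$ always spanned by contributions from the individual mirrors of $G$?
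\end{question}

We also leave open Janfada's conjecture for $n=4$ in the nongeneric degrees not treated in \cite{PD}.

\end{document}
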